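\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{The boundary of the branching graph of a birth and death chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A birth and death chain determines weights on interlacing particle arrays with a wall, and hence a branching graph. We find all extreme coherent systems of this graph, assuming only that the rates are bounded and that the birth rates are bounded away from zero. They are indexed by the Edrei--Thoma functions whose zeros satisfy an explicit condition involving the spectrum of the chain.

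The case of vanishing death rates solves a problem of Assiotis on the inhomogeneous Gelfand--Tsetlin graph. For positive death rates we also find all totally nonnegative Markov kernels which commute with the chain.
\end{abstract}

Aissen--Schoenberg--Whitney \cite{ASW} and Edrei \cite{Ed} (1952) classify the one--sided totally positive sequences, and Thoma \cite{Th} (1964) finds the same list in the character theory of the infinite symmetric group. Through the work of Voiculescu \cite{Vo} and Vershik--Kerov \cite{VK}, this theorem and its two--sided version describe the boundary of the Gelfand--Tsetlin graph; see \cite{BO,Pe} for later proofs. Okounkov--Olshanski \cite{OO} (2006) obtain the analogous result for multivariate Jacobi polynomials, which include the orthogonal and symplectic characters.

Cerenzia--Kuan \cite{CK} (2016) build a growth process with a wall from determinants of Jacobi polynomials. In their construction the Christoffel--Darboux identity gives the branching rule, each function $\psi$ of one variable gives a consistent series of signed measures, and positivity is read off from minors of the tridiagonal recurrence matrix. No group is needed, and Assiotis \cite{As1} (2017) extends the construction to the orthogonal polynomials of general birth and death chains, proving under further assumptions that the resulting measures are extreme. In \cite{As2} (2023) he constructs a family of extreme coherent systems for the graph $\mathbf{GT}_+(\mathbf a)$ of a pure birth chain with rates $\mathbf a$, and poses the problem of classifying all of them. To our knowledge, among chains with rates bounded away from $0$ and $\infty$, the boundary has been described only in the cases coming from Schur and Jacobi polynomials. This paper gives the classification for all such chains, and also allows any of the death rates to be small or zero.

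Our method takes the tridiagonal mechanism of \cite{CK}, which there produces examples, and uses it to prove that there are no others. We show that every branching coefficient, at every value of the spectral variable, is a single minor of the recurrence matrix. This takes the place of the exact formulas and the positive definiteness on which the proofs for Schur and Jacobi polynomials rely.

The graph is defined as follows. Fix birth rates $\lambda_z>0$ and death rates $\mu_z\geq0$ for $z\in\Z_{\geq0}$, with $\mu_0=0$. We assume throughout that
\begin{equation}\label{H}
\lambda_*:=\inf_z\lambda_z>0,\qquad L:=\sup_z(\lambda_z+\mu_z)<\infty .
\end{equation}
Level $N$ is the set $\W_N$ of configurations $x=(x_1<\dots<x_N)$ in $\Z_{\geq0}$, and $\W_0=\{\varnothing\}$. The edge between $x\in\W_{N+1}$ and $y\in\W_N$ has weight
\begin{equation}\label{edge}
B(x,y):=\sum_{v}\prod_{i=1}^N\omega(y_i,v_i),\qquad
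\omega(a,b):=\frac{\mu_{a+1}\cdots\mu_{b}}{\lambda_{a}\cdots\lambda_{b}},
\end{equation}
where the sum is over the $v\in\W_N$ satisfying the two interlacing conditions
$$
x_1\leq v_1<x_2\leq\dots\leq v_N<x_{N+1},\qquad y_1\leq v_1<y_2\leq\dots<y_N\leq v_N .
$$
If $\mu_z>0$ for all $z\geq1$, then $\omega(a,b)=\pi_a\hat\pi_b$ with
$$
\pi_z:=\frac{\lambda_0\cdots\lambda_{z-1}}{\mu_1\cdots\mu_z},\qquad \hat\pi_z:=\frac1{\lambda_z\pi_z}.
$$
In this case we have symplectic Gelfand--Tsetlin patterns whose rows carry the weights $\pi$ and $\hat\pi$ alternately, with every second row summed out. This is the graph of \cite{As1}, and for Jacobi rates it is the graph of \cite{CK}. If instead $\mu\equiv0$, only $v=y$ contributes, and we get $\mathbf{GT}_+(\mathbf a)$ with $a_z=\lambda_z$.

Put $\dim(\varnothing)=1$ and $\dim(x)=\sum_yB(x,y)\dim(y)$. These numbers are positive, since we may take $y_i=v_i=x_i$. The cotransition probabilities are
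$$
\Lambda(x,y):=B(x,y)\frac{\dim(y)}{\dim(x)} .
$$
A \emph{coherent system} is a sequence $M=(M_N)_{N\geq0}$ of probability measures on the sets $\W_N$ with $M_{N+1}\Lambda=M_N$. Equivalently, it is a Gibbs measure on infinite patterns. The \emph{boundary} is the set of extreme coherent systems. We do not treat unbounded rates, nor the question of whether the Martin boundary has non--extreme points.

\section{Karlin--McGregor Polynomials}\label{notation}

The classification is stated in terms of the spectral data of the chain, which we now recall (see \cite{KM1,Sz}).

Let $D$ be the generator: $D(z,z+1)=\lambda_z$, $D(z,z-1)=\mu_z$ and $D(z,z)=-\lambda_z-\mu_z$. Measures on $\Z_{\geq0}$ are row vectors, and $\delta_z$ is the unit mass at $z$. Define a column vector of polynomials $Q(t)=(Q_z(t))_{z\geq0}$ by
\begin{equation}\label{rec}
Q_0=1,\qquad DQ(t)=tQ(t).
\end{equation}
Then $Q_z$ has degree $z$ and positive leading coefficient, and $Q_z(0)=1$. The vectors $\delta_0Q_z(D)$ and $\delta_z$ satisfy the same recurrence, so
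\begin{equation}\label{cyclic}
\delta_0Q_z(D)=\delta_z .
\end{equation}
For $x\in\W_N$, the Karlin--McGregor polynomial \cite{KM2} is the symmetric polynomial
$$
d_x(t_1,\dots,t_N):=\frac{\det[Q_{x_j}(t_i)]_{i,j=1}^N}{\prod_{i<j}(t_j-t_i)} .
$$

Let $0=n_1<n_2<\cdots$ be the sites where $\mu$ vanishes. They cut $\Z_{\geq0}$ into \emph{blocks} $I_j=[n_j,n_{j+1})$. If there are finitely many blocks, the last one is infinite. The restriction of $D$ to $I_j$ is diagonally conjugate to a symmetric Jacobi matrix. Let $w_j$ be its spectral measure at $n_j$, so that
$$
\int t^k\,dw_j(t)=D^k(n_j,n_j),\qquad \Sigma_j:=\supp w_j\subset[-2L,0].
$$
For a finite block, $\Sigma_j$ consists of $|I_j|$ negative points. Write $P^w_k$ for the monic orthogonal polynomials of a measure $w$. When $k=|\supp w|$ is finite, this means $\prod_{\sigma\in\supp w}(t-\sigma)$. By \eqref{rec}, $Q_z$ is a positive multiple of $P_z^{\bw}$, where $\bw=(w_1,w_2,\dots)$ and
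\begin{equation}\label{concat}
P^{\bw}_{n_j+k}(t):=P^{w_j}_k(t)\prod_{i<j}\prod_{\sigma\in\Sigma_i}(t-\sigma),\qquad 0\leq k\leq|\Sigma_j|,\quad n_j=\sum_{i<j}|\Sigma_i| .
\end{equation}

Let $\Psi$ be the set of \emph{Edrei--Thoma functions}
\begin{equation}\label{thoma}
\psi(t)=e^{\gamma t}\prod_{i\geq1}\frac{1+p_it}{1-q_it},
\end{equation}
where $\gamma\geq0$, $p_1\geq p_2\geq\dots\geq0$, $q_1\geq q_2\geq\dots\geq0$ and $\sum_i(p_i+q_i)<\infty$. We read $1/0$ as $\infty$. The matrix $D+L$ has norm $L$ on summable row vectors, and $\psi$ is holomorphic for $|t+L|<L+1/q_1$. Thus the Taylor series of $\psi$ at $-L$ defines a matrix $\psi(D)$.

\begin{definition}\label{adm}
Let $Z$ be a locally finite multiset of negative numbers. Put $Z_1=Z$, and obtain $Z_{j+1}$ from $Z_j$ by deleting one copy of each point of $\Sigma_j$ that occurs in $Z_j$. We call $Z$ \emph{admissible} for $\bw$ if, for every block $j$ with $Z_j\neq\varnothing$,
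\begin{equation}\label{admcond}
\Sigma_j\cap(-\infty,\max Z_j)\subset Z_j .
\end{equation}
Let $\Psi_D$ be the set of $\psi\in\Psi$ whose multiset of zeros $\{-1/p_i:p_i>0\}$ is admissible.
\end{definition}

Finally, for a row vector $f$ we put $\varphi^f_0=1$ and
$$
\varphi^f_N(x):=\det\big[(fD^{i-1})(x_j)\big]_{i,j=1}^N .
$$
Functions on $\W_N$ such as this one are extended antisymmetrically to $\Z_{\geq0}^N$ when convenient.

\section{Statement of the main theorems}

\begin{thm}[The boundary]\label{main}
Assume \eqref{H}. For $\psi\in\Psi_D$ define
$$
M^\psi_N(x):=\det\big[\big(D^{i-1}\psi(D)\big)(0,x_j)\big]_{i,j=1}^N\cdot\dim(x),\qquad x\in\W_N .
$$
Then $\psi\mapsto M^\psi$ is a bijection from $\Psi_D$ onto the set of extreme coherent systems. Moreover, for $0\leq t_i<1/q_1$,
\begin{equation}\label{product}
\sum_{x\in\W_N}M_N^\psi(x)\frac{d_x(t_1,\dots,t_N)}{d_x(0,\dots,0)}=\psi(t_1)\cdots\psi(t_N).
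\end{equation}
\end{thm}

Thus $\gamma$ and the $q_i$ are never constrained by the chain. In the two principal cases there is either a single block or all blocks are singletons, and Definition \ref{adm} reads as follows.

\begin{corollary}\label{cases}
Assume \eqref{H}.
\begin{enumerate}
\item Suppose $\mu_z>0$ for all $z\geq1$, and let $\Sigma=\Sigma_1$ be the spectrum. The boundary consists of the functions \eqref{thoma} which vanish at every point of $\Sigma$ to the left of $-1/p_1$. If $-b=\min\Sigma$ is not isolated in $\Sigma$, this says exactly that $p_1\leq1/b$.
\item The boundary of $\mathbf{GT}_+(\mathbf a)$ consists of the functions \eqref{thoma} which pass the following test for $z=0,1,2,\dots$ in turn. If $1/a_z$ occurs among the remaining $p_i$, delete one copy of it. If it does not, all remaining $p_i$ must be smaller than $1/a_z$.
\end{enumerate}
\end{corollary}

The second part solves the problem posed in \cite{As2}. As expected there, only functions of the form \eqref{thoma} occur. The bound $p_1\leq1/\sup a_z$ is always sufficient, but it is necessary only for constant $\mathbf a$, since $\prod_{z<m}(1+t/a_z)$ passes the test for every $m$.

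For the Jacobi rates of \cite{CK} we have $\Sigma=[-2,0]$, so the first part gives $p_1\leq1/2$ for all $\alpha,\beta>-1$, in agreement with \cite{OO}. Isolated eigenvalues produce boundary points of a new kind. For example, if $\lambda_0>2$ and $\lambda_z=\mu_z=1/2$ for $z\geq1$, then $\Sigma=\{-b\}\cup[-2,0]$ with $b>2$. Here $(1+t/b)(1+t/2)$ lies on the boundary although $1+t/2$ does not.

The proof passes through a statement about total positivity. For $\lambda\equiv1$ and $\mu\equiv0$ it reduces to the Edrei--Thoma theorem, which we use as an input.

\begin{thm}[Total positivity]\label{flags}
Assume \eqref{H}, and let $f$ be a probability measure on $\Z_{\geq0}$ with $fD\neq0$. Then $\varphi_N^f\geq0$ on $\W_N$ for all $N$ if and only if $f=\delta_0\psi(D)$ for some $\psi\in\Psi_D$.
\end{thm}

A matrix is \emph{totally nonnegative} if all its minors are nonnegative. Results of the next type, for variation diminishing multipliers, go back to Hirschman \cite{Hi}.

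\begin{corollary}\label{commute}
Assume \eqref{H} and $\mu_z>0$ for all $z\geq1$. A stochastic matrix $T$ commuting with $D$ is totally nonnegative if and only if either $T=\psi(D)$ with $\psi\in\Psi_D$, or every row of $T$ is the stationary distribution of the chain.
\end{corollary}

\begin{remark}
Some lower bound on the rates is needed in Theorem \ref{main}. Suppose that $\tau_N=\sum_{z<N}(\lambda_z+\mu_z)$ has a finite limit $\tau$. For $x=(0,\dots,N-2,N)$, the recurrence \eqref{rec} gives $d_x(t)/d_x(0)=1+(t_1+\dots+t_N)/\tau_N$. Put mass $\tau_N/\tau$ on this configuration and the remaining mass on $(0,\dots,N-1)$. The generating functions are $F_N=1+(t_1+\dots+t_N)/\tau$, so these measures are coherent by Proposition \ref{branch} below. They are not a mixture of systems satisfying \eqref{product}, because $F_2(t,t)<F_1(t)^2$ for $t>0$.
\end{remark}

The paper is organized as follows. Section \ref{prelim} expresses the branching coefficients as tridiagonal minors. Section \ref{construct} shows that each $M^\psi$ is a coherent system. Section \ref{necessity} proves Theorem \ref{flags} and Corollary \ref{commute}, and Section \ref{extreme} proves Theorem \ref{main}.

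\section{Some preliminary results}\label{prelim}

Let $H(z,z')=|D(z,z')|$. Thus $H=-SDS$, where $S$ is the diagonal matrix of alternating signs. We write $A[I,J]$ for the submatrix with rows $I$ and columns $J$, and $A_I=A[I,I]$. Two standard facts about minors will be used. The first is Jacobi's identity for a finite invertible matrix,
\begin{equation}\label{jacobi}
\det A^{-1}[I,J]=\det(SAS)[J^c,I^c]\big/\det A .
\end{equation}
The second is that for tridiagonal $A$, $I=(i_1<\dots<i_m)$ and $J=(j_1<\dots<j_m)$,
\begin{equation}\label{tri}
\det A[I,J]=\det A_K\prod_{k:\,i_k\neq j_k}A(i_k,j_k),\qquad K=\{i_k:i_k=j_k\}.
\end{equation}
Indeed, when $i_k\neq j_k$ the submatrix is block triangular with $A(i_k,j_k)$ as a diagonal block.

\begin{lemma}\label{eig}
For every finite $K\subset\Z_{\geq0}$, the eigenvalues of $H_K$ lie in $(0,2L]$, and $\det H_K\geq\lambda_*^{|K|}$.
\end{lemma}

\begin{proof}
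We may assume that $K$ is an interval with left endpoint $a$. The eigenvalues are real, since $H_K$ has the same characteristic polynomial as a symmetric tridiagonal matrix. They lie in $[0,2L]$ by Gershgorin's theorem. Put $\Delta_k=\det H_{[a,k]}$ and $\Delta_{a-1}=1$. Then $\Delta_a-\lambda_a\Delta_{a-1}=\mu_a$, and
$$
\Delta_k-\lambda_k\Delta_{k-1}=\mu_k(\Delta_{k-1}-\lambda_{k-1}\Delta_{k-2}),\qquad k>a .
$$
Hence $\Delta_k\geq\lambda_k\Delta_{k-1}$ for all $k\geq a$.
\end{proof}

Define $c(z,k)$ and a strictly lower triangular matrix $V_s$ by
\begin{equation}\label{defV}
Q_z(t)=\sum_kc(z,k)t^k,\qquad \frac{Q_z(t)-Q_z(s)}{t-s}=\sum_{y<z}V_s(z,y)Q_y(t).
\end{equation}
By \eqref{rec} and the linear independence of the $Q_y$,
\begin{equation}\label{inverse}
(D-s)V_s=\mathrm{Id},\qquad V_s(D-s)=\mathrm{Id}-Q(s)\delta_0 .
\end{equation}
Let $U_s$ be the matrix $V_s$ with the additional column $Q(s)$ placed in front and given the index $-1$. For $x\in\W_{N+1}$ and $y\in\W_N$, put
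$$
B_s(x,y):=\det U_s[x,\{-1\}\cup y].
$$
At $s=0$, the first part of the next result is the branching rule of \cite{CK,As1}.

\begin{proposition}\label{branch}
The following hold.
\begin{enumerate}
\item We have $d_x(s,t_1,\dots,t_N)=\sum_yB_s(x,y)d_y(t_1,\dots,t_N)$ and $B_0=B$. Consequently $\dim(x)=d_x(0,\dots,0)$, and $B_sB_{s'}=B_{s'}B_s$ as matrices from $\W_{N+2}$ to $\W_N$.
\item We have $B_s(x,y)=B(x,y)\Phi_{x,y}(s)$, where for some $m=m(x,y)\geq0$,
\begin{equation}\label{Phi}
\Phi_{x,y}(s)=\prod_{i=1}^{m}\Big(1+\frac{s}{\varepsilon_i}\Big),\qquad 0<\varepsilon_i\leq2L,\qquad \varepsilon_1\cdots\varepsilon_m\geq\lambda_*^m .
\end{equation}
\item The matrices $U_s$, $s\geq0$, and $c=[c(z,k)]$ are totally nonnegative.
\end{enumerate}
\end{proposition}

\begin{proof}
In the determinant defining $d_x(s,t_1,\dots,t_N)$, subtract the row of $s$ from the row of each $t_i$ and divide by $t_i-s$. The branching rule follows from \eqref{defV} and the Cauchy--Binet formula. The commutation relation holds because $d_x$ is symmetric and the $d_y$ are linearly independent.

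Iterating $\lambda_v(Q_{v+1}-Q_v)=tQ_v+\mu_v(Q_v-Q_{v-1})$ gives the Christoffel--Darboux identity
$$
Q_{v+1}(t)-Q_v(t)=t\sum_{y\leq v}\omega(y,v)Q_y(t).
$$
So $V_0(z,y)=\sum_{y\leq v<z}\omega(y,v)$. For positive death rates, subtracting consecutive rows in the definition of $B_0$ gives
$$
B_0(x,y)=\sum_{v:\ x_j\leq v_j<x_{j+1}}\det[1_{(y_k\leq v_j)}]_{j,k=1}^N\prod_{i=1}^N\pi_{y_i}\hat\pi_{v_i}.
$$
The determinant is the indicator of $y_1\leq v_1<y_2\leq\dots\leq v_N$, so $B_0=B$. The general case follows by continuity in the rates.

Next, restrict $U_s$ to the rows $0,\dots,R$ and the columns $-1,\dots,R-1$, with $R$ large. By \eqref{rec} and \eqref{inverse}, its inverse $E$ has first row $\delta_0$, followed by the rows $0,\dots,R-1$ of $D-s$. The matrix $E$ is triangular with determinant $\lambda_0\cdots\lambda_{R-1}$, and $SES$ consists of $\delta_0$ followed by the same rows of $s+H$. Thus \eqref{jacobi} gives
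$$
B_s(x,y)=\frac{\det(s+H)\big[\{0,\dots,R-1\}\setminus y,\ \{0,\dots,R\}\setminus x\big]}{\lambda_0\cdots\lambda_{R-1}} .
$$
By \eqref{tri}, this depends on $s$ only through a factor $\det(s+H_K)$. The second part now follows from Lemma \ref{eig}.

By \eqref{tri} and Lemma \ref{eig}, $s+H$ is totally nonnegative for $s\geq0$. Every minor of $SES$ is $0$, $1$ or a minor of $s+H$, so $U_s$ is totally nonnegative by \eqref{jacobi}. Finally, \eqref{defV} at $s=0$ says that $c=U_0\cdot(1\oplus c)$. Induction on $k$ then shows that the first $k$ columns of $c$ form a totally nonnegative matrix.
\end{proof}

Expanding $d_x$ in Schur polynomials by Cauchy--Binet, we see that it has nonnegative coefficients and that
\begin{equation}\label{dimdet}
\dim(x)=\det[c(x_i,j-1)]_{i,j=1}^N .
\end{equation}

For $r\geq0$, let $\ell_r$ be the space of row vectors with $\|g\|_r:=\sum_z|g(z)|Q_z(r)<\infty$. In particular $\ell_0$ is the space of summable vectors. For $g\in\ell_r$ and $|t|\leq r$, put $\hat g(t):=\sum_zg(z)Q_z(t)$.

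\begin{lemma}\label{spaces}
Let $r\geq0$.
\begin{enumerate}
\item The following matrices act boundedly on $\ell_r$: the generator $D$; the matrix $V_s$ for $0\leq s<r$; the nonnegative matrix $R_s:=(s-D)^{-1}$ for $s>r$; and $\psi(D)$ for $\psi\in\Psi$ with $r<1/q_1$. Moreover $\widehat{gD}(t)=t\hat g(t)$ and $\widehat{g\psi(D)}=\psi\hat g$.
\item If $g\in\ell_{2L}$ and $\hat g$ vanishes near $0$, then $g=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $D+L$ is nonnegative and $(D+L)Q(r)=(r+L)Q(r)$, so it has norm $r+L$ on $\ell_r$. Expanding in powers of $D+L$ gives the claims about $D$, $R_s$ and $\psi(D)$. The claim about $V_s$ follows from $V_s\geq0$ and $V_sQ(r)\leq Q(r)/(r-s)$. For the second part, \eqref{cyclic} gives
$$
g=\sum_zg(z)\delta_0Q_z(D)=\sum_k\Big(\sum_zg(z)c(z,k)\Big)\delta_0D^k=0 .
$$
The double sum converges absolutely in $\ell_0$, because $\|\delta_0D^k\|_0\leq(2L)^k$.
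\end{proof}

We also use two published results.

\begin{thm}[\cite{ASW,Ed,Th}]\label{ET}
Let $h_k$ be real numbers with $h_0=1$ and $h_k=0$ for $k<0$. Suppose that all the Jacobi--Trudi determinants $\det[h_{k_j-i+1}]_{i,j=1}^N$, $0\leq k_1<\dots<k_N$, are nonnegative. Then $\sum_kh_kt^k$ is the Taylor series of a function in $\Psi$.
\end{thm}

\begin{thm}[Theorem 9.2 of \cite{Ol}]\label{choquet}
For a sequence of countable sets linked by stochastic matrices, the extreme coherent systems form a Borel set, and every coherent system is the barycenter of a probability measure on this set.
\end{thm}

\section{Consistent series of measures}\label{construct}

\subsection{Consistency}

The following is a version of the consistency calculation in Section 4 of \cite{CK} which needs no orthogonal expansion. We write $[t^k]$ for the coefficient of $t^k$.

\begin{proposition}\label{consistent}
Let $r>0$ and $f\in\ell_r$,s with $\hat f(t)=\sum_kh_kt^k$ and $h_0=1$. Then, with absolutely convergent sums,
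\begin{align}
\varphi^f_{N+1}B_s&=\hat f(s)\,\varphi^f_N,\qquad 0\leq s<r,\label{c1}\\
\sum_{x\in\W_N}\varphi^f_N(x)\det[c(x_i,k_j)]_{i,j=1}^N&=\det[h_{k_j-i+1}]_{i,j=1}^N,\label{c2}\\
\sum_{x\in\W_N:\,x_1=0}\varphi^f_N(x)\dim(x)&=\sum_{k=0}^{N-1}(fD^k)(0)\cdot[t^k]\frac1{\hat f(t)} .\label{c3}
\end{align}
\end{proposition}

\begin{proof}
Each identity is an application of Cauchy--Binet, justified by Lemma \ref{spaces} and the bound $c(z,k)\leq r^{-k}Q_z(r)$.

For \eqref{c1}, row operations show that $\varphi^f_{N+1}$ is also given by the maximal minors of the rows
$$
f,\quad f(D-s),\quad fD(D-s),\quad\dots,\quad fD^{N-1}(D-s).
$$
Multiply these rows by $U_s$. The column $-1$ of the product is $(\hat f(s),0,\dots,0)$. In the other columns, the last $N$ rows are $f,fD,\dots,fD^{N-1}$, by \eqref{inverse}. This gives \eqref{c1}.

Identity \eqref{c2} follows from $\sum_z(fD^i)(z)c(z,k)=h_{k-i}$.

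For \eqref{c3}, use \eqref{dimdet} and give the site $0$ an additional weight $1+\eta$. Since $c(0,k)=1_{(k=0)}$,
$$
\sum_x\varphi_N^f(x)\dim(x)\big(1+\eta1_{(x_1=0)}\big)=\det\big[h_{k-i}+\eta\,(fD^i)(0)1_{(k=0)}\big]_{i,k=0}^{N-1}.
$$
This is a rank one perturbation of the unitriangular Toeplitz matrix of $\hat f$, whose inverse is the Toeplitz matrix of $1/\hat f$. Now compare coefficients of $\eta$.
\end{proof}

In particular, if all the $\varphi^f_N$ are nonnegative, then \eqref{c1} at $s=0$ shows that the measures $\varphi^f_N\cdot\dim$ form a coherent system. Iterating \eqref{c1} gives \eqref{product} with $\psi=\hat f$, for $0\leq t_i<r$.

\subsection{Positivity}

Formula \eqref{concat} and Definition \ref{adm} make sense for more general sequences $\bw$ of nonzero, compactly supported positive measures. We allow any infinite sequence of finitely supported measures, and any finite sequence in which exactly the last measure has infinite support.

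\begin{lemma}\label{christoffel}
Let $Z$ be a finite multiset which is admissible for such a sequence $\bw$. Expand the polynomials $t^{i}\prod_{\zeta\in Z}(t-\zeta)$, $0\leq i<N$, in the basis $(P^{\bw}_z)_{z\geq0}$. Then all $N\times N$ minors of the matrix of coefficients are nonnegative.
\end{lemma}

\begin{proof}
We use induction on $|Z|$. For empty $Z$ the matrix consists of a unitriangular block followed by zeros. Otherwise we choose a point $\zeta\in Z$ and an index $j$ as follows.

If $Z$ meets some $\Sigma_j$, take the least such $j$ and let $\zeta=\min\Sigma_j$. Since $Z_j=Z$ contains a point of $\Sigma_j$, condition \eqref{admcond} shows that $\zeta\in Z$. If $Z$ meets no $\Sigma_j$, take any $\zeta\in Z$ and put $j=\infty$. In both cases \eqref{admcond} shows that every $\Sigma_i$ with $i<j$ lies strictly to the right of $\max Z$.

Define $\bw'$ by $w_i'=(t-\zeta)w_i$ for $i\leq j$ and $w'_i=w_i$ for $i>j$, omitting $w'_j$ if it is zero. Let $Z'$ be $Z$ with one copy of $\zeta$ deleted. We check that $Z'$ is admissible for $\bw'$. The conditions for $i<j$ are vacuous. If $\zeta$ is isolated in $\Sigma_j$, then $\supp w'_j=\Sigma_j\setminus\{\zeta\}$, so the condition at $j$ is inherited and the same multiset is passed to the next block. If $\zeta$ is not isolated, then $j$ is the last index, and $\max Z=\zeta$ because $Z$ is finite. The condition at $j$ is then vacuous.

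For a measure $w$ with $\zeta\leq\min\supp w$, Christoffel's formula \cite[\S2.5]{Sz} reads
$$
(t-\zeta)P_k^{(t-\zeta)w}(t)=P^w_{k+1}(t)-\frac{P^w_{k+1}(\zeta)}{P^w_k(\zeta)}P^w_k(t),\qquad 0\leq k<|\supp w| .
$$
The zeros of $P_k^w$ lie in $(\zeta,\infty)$ and those of $P_{k+1}^w$ lie in $[\zeta,\infty)$, so the coefficient of $P_k^w$ on the right is nonnegative. Inserting this in \eqref{concat} gives
\begin{equation}\label{bidiag}
(t-\zeta)P_z^{\bw'}=P^{\bw}_{z+1}+\rho_zP^{\bw}_z,\qquad\rho_z\geq0,
\end{equation}
for $z$ in the first $j$ blocks of $\bw$. For any later $z$, \eqref{bidiag} holds with $\rho_z=0$, since $\Sigma_j$ has lost the point $\zeta$.

Hence the coefficient matrix for $(Z,\bw)$ is the one for $(Z',\bw')$ multiplied on the right by a nonnegative bidiagonal matrix. The latter is totally nonnegative, so Cauchy--Binet completes the induction.
\end{proof}

\begin{proposition}\label{positive}
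If $\psi\in\Psi_D$ and $f=\delta_0\psi(D)$, then $\varphi^f_N\geq0$ on $\W_N$ for all $N$. Hence $M^\psi$ is a coherent system satisfying \eqref{product}.
\end{proposition}

\begin{proof}
Write $\psi=\psi_0\psi_1$, where the polynomial $\psi_0$ is the product of the factors $1+p_it$ with $p_i\geq1/(2L)$. Its zeros are still admissible, because every $\Sigma_j$ lies in $[-2L,0]$. By \eqref{cyclic}, $\delta_0D^i\psi_0(D)$ is the vector of coefficients of $t^i\psi_0$ in the basis $(Q_z)$. So Lemma \ref{christoffel} proves the claim for $\psi_0$.

It remains to show that $\psi_1(D)$ is totally nonnegative. For $0\leq p\leq1/(2L)$, the matrix $1+pD$ is totally nonnegative by \eqref{tri} and Lemma \ref{eig}. For $q\geq0$, the series in powers of $D+L$ shows that $(1-qD)^{-1}$ is the entrywise limit of $(1-qD_{[0,R]})^{-1}$ as $R\to\infty$. These matrices are totally nonnegative by \eqref{jacobi}, since $S(1-qD)S=1+qH$. Finally, $\psi_1(D)$ is a norm limit of finite products of matrices of these two kinds, as $e^{\gamma t}=\lim_m(1+\gamma t/m)^m$.
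\end{proof}

\section{Necessity of the conditions on $\psi$}\label{necessity}

Proposition \ref{positive} proves one half of Theorem \ref{flags}. For the other half, let $f$ be a probability measure with $fD\neq0$ and $\varphi^f_N\geq0$ on $\W_N$ for all $N$.

\subsection{Removal of the poles}

We first show that $f\in\ell_r$ for some $r>0$. The entries of $fD$ sum to zero, so $(fD)(z_0)>0$ for some $z_0$. Choose $s>0$ with $(fD)(z_0)>sf(z_0)$. For $z>z_0$, the inequality $\varphi^f_2(z_0,z)\geq0$ reads
$$
f(z_0)\,(fD)(z)\geq(fD)(z_0)\,f(z).
$$
If $f(z_0)=0$, then $f$ has finite support. Otherwise $g=f(s-D)$ is nonpositive beyond $z_0$, so its positive part $g_+$ has finite support. Then $f=gR_s\leq g_+R_s$, which lies in $\ell_r$ for $r<s$.

By \eqref{c2}, the total nonnegativity of $c$ and Theorem \ref{ET}, $\hat f$ agrees near $0$ with some $\psi\in\Psi$. This does not yet identify $f$, because the series $\hat f$ need not converge on a connected neighborhood of the spectrum. We enlarge its domain by removing poles one at a time, following the idea of \cite{ASW}.

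\begin{proposition}\label{poles}
We have $f=\delta_0\psi(D)$.
\end{proposition}

\begin{proof}
Since $f\geq0$ and $c\geq0$, Tonelli's theorem shows that $f\in\ell_t$ and $\hat f(t)=\psi(t)$ for all $0\leq t<1/q_1$. Suppose $q_1>0$. For $y\in\W_N$ and such $t$,
\begin{align*}
\sum_{z\geq0}\varphi^f_{N+1}(y_1,\dots,y_N,z)Q_z(t)
&=\psi(t)\det\big[(fD^{i-1})(y_1),\dots,(fD^{i-1})(y_N),t^{i-1}\big]_{i=1}^{N+1}\\
&=\psi(t)\,\varphi_N^{f(t-D)}(y).
\end{align*}
The terms on the left with $z>y_N$ are nonnegative. The finitely many others stay bounded as $t\uparrow1/q_1$, while $\psi(t)\to\infty$. Dividing by $\psi(t)$, we find that $f'=f(1-q_1D)$ satisfies $\varphi^{f'}_N\geq0$ for all $N$. In particular $f'$ is a probability measure, and $\widehat{f'}=(1-q_1t)\psi$ near $0$.

Repeat this step $m$ times, where $2Lq_{m+1}<1$, and put $A(t)=\prod_{i\leq m}(1-q_it)$. By Tonelli's theorem again, $fA(D)\in\ell_{2L}$. The vector $\delta_0(A\psi)(D)$ also lies in $\ell_{2L}$, and it has the same transform. By Lemma \ref{spaces} the two are equal. Since $A(D)$ is invertible on $\ell_0$, the proposition follows.
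\end{proof}

\subsection{Location of the zeros}

\begin{proposition}\label{zeros}
Let $\psi\in\Psi$ and $f=\delta_0\psi(D)$. If $\varphi^f_N\geq0$ on $\W_N$ for all $N$, then $\psi\in\Psi_D$.
\end{proposition}

\begin{proof}
Let $Z$ be the multiset of zeros of $\psi$, which we may assume is nonempty. We first prove \eqref{admcond} for $j=1$. The left side of \eqref{c3} is a probability for every $N$, so each term on the right has absolute value at most $1$. From
$$
\frac1{\psi(-t)}=e^{\gamma t}\prod_i\frac{1+q_it}{1-p_it}
$$
we get $|[t^k]\psi^{-1}|\geq p_1^k$. Therefore
$$
\Big|\int t^k\psi(t)\,dw_1(t)\Big|=|(fD^k)(0)|\leq p_1^{-k},\qquad k\geq0 .
$$
The Cauchy transform of the signed measure $\psi w_1$ thus extends holomorphically to the exterior of the disc of radius $1/p_1$. By Stieltjes inversion, $\psi w_1$ vanishes on $(-\infty,-1/p_1)$. Since $\psi$ is continuous, it vanishes on $\Sigma_1\cap(-\infty,-1/p_1)$, as required.

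Now suppose that $I_1=[0,n)$ is finite. Let $D'$ be the generator with rates $(\lambda_{n+z},\mu_{n+z})_{z\geq0}$, which again satisfy \eqref{H}. Put
$$
g(t)=\prod_{\sigma\in\Sigma_1:\,\psi(\sigma)=0}(1-t/\sigma),\qquad \tilde\psi=\psi/g,\qquad \tilde Q=Q_n/g,\qquad m=\deg\tilde Q .
$$
Then $\tilde\psi\in\Psi$ has zero multiset $Z_2$. Let $\tilde\varphi_N$ be the determinants associated with $D'$ and $\delta_0\tilde\psi(D')$. By induction on $j$, it suffices to prove that $\tilde\varphi_N\geq0$.

Up to a positive constant, $\varphi^f_{m+N}$ is given by the maximal minors of the rows
$$
fD^i\quad(0\leq i<m),\qquad f\tilde Q(D)D^i=\delta_n\tilde\psi(D)D^i\quad(0\leq i<N),
$$
where we have used \eqref{cyclic}. Since $\mu_n=0$, the last $N$ rows vanish on $I_1$, and on $[n,\infty)$ they are the rows defining $\tilde\varphi_N$. So for $x\in\W_m$ contained in $I_1$ and $y\in\W_N$,
$$
\varphi^f_{m+N}(x,y+n)=\mathrm{const}\cdot\varphi^f_m(x)\,\tilde\varphi_N(y),\qquad \mathrm{const}>0 .
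$$
It remains to find such an $x$ with $\varphi_m^f(x)\neq0$. If none exists, then $fA(D)$ vanishes on $I_1$ for some nonzero polynomial $A$ of degree less than $m$. So does $fA(D)D^k$ for every $k$, and hence $\int t^kA\psi\,dw_1=0$ for every $k$. Then $A$ vanishes at the $m$ points of $\Sigma_1$ where $\psi\neq0$, which is impossible.
\end{proof}

This finishes the proof of Theorem \ref{flags}.

\begin{proof}[Proof of Corollary \ref{commute}]
Let $T$ be totally nonnegative, and put $f=\delta_0T$. By \eqref{cyclic}, $\delta_zT=fQ_z(D)$. So $\varphi^f_N(x)$ is a positive multiple of $\det T[\{0,\dots,N-1\},x]$. If $fD=0$, every row of $T$ equals $f$. Otherwise Theorem \ref{flags} gives $f=\delta_0\psi(D)$ with $\psi\in\Psi_D$, and then $T=\psi(D)$.

Conversely, a stochastic matrix with equal rows is totally nonnegative. For $\psi\in\Psi_D$, by the proof of Proposition \ref{positive} we need only treat $\psi_0(D)$. This is the matrix of multiplication by $\psi_0$ in the basis $(Q_z)$. There is now a single measure $w$. In the induction of Lemma \ref{christoffel}, with $w'=(t-\zeta)w$, orthogonality gives
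$$
P^w_k=P^{w'}_k+\frac{\int(P_k^w)^2\,dw}{\int(P^{w'}_{k-1})^2\,dw'}\,P^{w'}_{k-1},\qquad k\geq1 .
$$
Together with \eqref{bidiag}, this shows that the multiplication matrix for $(Z,w)$ is the one for $(Z',w')$ multiplied on both sides by nonnegative bidiagonal matrices. It is therefore totally nonnegative by induction.
\end{proof}

\section{Extreme coherent systems}\label{extreme}

Fix an extreme coherent system $M$, and put $\varphi_N=M_N/\dim$ and $f=M_1=\varphi_1$. Then $\varphi_{N+1}B=\varphi_N$. We will show that $\varphi_N=\varphi_N^f$, so that Theorem \ref{flags} applies.

We start from the ergodic method of Vershik--Kerov \cite{VK}. Let $(X^n)_{n\geq0}$ be the backward Markov chain with marginals $M_n$ and cotransitions $\Lambda$, and write $\Lambda^n_N$ for the cotransition from $\W_n$ to $\W_N$. Conditioning on a tail event preserves the cotransitions, so extremality implies that the tail $\sigma$--algebra is trivial. By reverse martingale convergence, almost surely
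\begin{equation}\label{ergodic}
\Lambda^n_N(X^n,y)\longrightarrow M_N(y)\qquad\text{for all $N$ and all $y\in\W_N$}.
\end{equation}

\subsection{A tail estimate}

For $s>0$ let $G_s=\delta_0R_s$, a vector with positive entries. For a summable row vector $g$, define its \emph{flux} by
$$
J_g(z):=\lambda_zg(z)-\mu_{z+1}g(z+1)=\sum_{y>z}(gD)(y).
$$
Since $G_sD=sG_s-\delta_0$,
\begin{equation}\label{fluxG}
J_{G_s}(z)=s\sum_{y>z}G_s(y)>0 .
\end{equation}
Say that a sequence $F$ has a \emph{dip} if $F(z_2)<\min(F(z_1),F(z_3))$ for some $z_1<z_2<z_3$. The absence of dips is preserved by pointwise limits. The next lemma plays the role of the Curry--Schoenberg theorem \cite{CS} that B--splines are log--concave.

\begin{lemma}\label{dip}
Let $n\geq1$, $x\in\W_n$ and $g=\Lambda^n_1(x,\cdot)$. For every $s>0$, the sequence $g/G_s$ has no dip.
\end{lemma}

\begin{proof}
Replacing $\mu_z$ by $\mu_z+\eta$ for $z\geq1$ and letting $\eta\downarrow0$, we may assume that these death rates are positive. The vector $g$ has finite support, and $\hat g(t)=d_x(0,\dots,0,t)/\dim(x)$. Expanding the determinant in $d_x$ along the row of $t$ shows that $t^{n-1}\hat g(t)$ is a linear combination of the $Q_{x_j}(t)$. Thus $gD^{n-1}$ is supported on at most $n$ points.

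Define functions $u_k$ and $\chi_k$ on the nonnegative integers with the parity of $k$ by
\begin{align*}
u_{2i}(2z)&=(gD^i)(z)/\pi_z,& u_{2i+1}(2z+1)&=J_{gD^i}(z),\\
\chi_{2i}(2z)&=s^iG_s(z)/\pi_z,& \chi_{2i+1}(2z+1)&=s^iJ_{G_s}(z).
\end{align*}
Each $u_k$ is finitely supported and not identically zero, and each $\chi_k$ is positive. Put $\theta_{2z}=\pi_z$ and $\theta_{2z+1}=\hat\pi_z$. From $\lambda_z\pi_z=\mu_{z+1}\pi_{z+1}$ and \eqref{fluxG} we get, for $m\geq0$ with the parity of $k$,
\begin{equation}\label{diff}
u_k(m)-u_k(m+2)=\theta_{m+1}u_{k+1}(m+1),\qquad
\chi_k(m)-\chi_k(m+2)=\theta_{m+1}\chi_{k+1}(m+1).
\end{equation}
For odd $k$ the first relation also holds at $m=-1$, with $u_k(-1):=0$.

Let $\nu_k$ be the number of sign changes of $u_k$, zeros being discarded. Let $m_0<\dots<m_{\nu_k}$ be points at which $u_k$ alternates in sign. By \eqref{diff}, $u_{k+1}$ takes the sign of $u_k(m_i)$ somewhere in $(m_i,m_{i+1})$, where $m_{\nu_k+1}=\infty$. For odd $k$ it also takes the sign of $-u_k(m_0)$ somewhere to the left of $m_0$. Hence
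$$
\nu_{k+1}\geq\nu_k+1_{(k\text{ odd})}.
$$
Since $\nu_{2n-2}\leq n-1$, equality holds for all $k<2n-2$, and $\nu_{2n-2}=n-1$.

Call $m$ \emph{terminal} for $u_k$ if $u_k(m)>0$ and $u_k\geq0$ to the right of $m$. We claim that for $k<2n-2$:
\begin{quote}
if $m$ is terminal for $u_k$, $m'>m$ and $u_{k+1}(m')>0$, then $m'$ is terminal for $u_{k+1}$.
\end{quote}
Indeed, we may take $m_{\nu_k}=m$ above. This gives $\nu_{k+1}$ points to the left of $m$ at which $u_{k+1}$ alternates, with a negative value at the last of them if there are any. Adding $m'$ and a later point with a negative value would give $\nu_{k+1}+1$ sign changes, which is impossible.

Now suppose that $g/G_s$ has a dip. Then for some $C>0$ the following statement holds with $k=0$: the function $u_k-C\chi_k$ has the signs $+,-,+$ at three points $a_1<a_2<a_3$, and $a_1$ is terminal for $u_k$.

Assume the statement for some $k<2n-2$. The function $u_k-C\chi_k$ is negative far to the right. So by \eqref{diff}, $u_{k+1}-C\chi_{k+1}$ has the signs $+,-,+$ at points of $(a_1,a_2)$, $(a_2,a_3)$ and $(a_3,\infty)$ respectively. At the first of these points $u_{k+1}>0$, so that point is terminal by the claim.

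The statement therefore holds for $k=2n-2$. Then $u_{2n-2}$ is positive at two points with no sign change between them. This is impossible for a function with $n-1$ sign changes which is supported on at most $n$ points.
\end{proof}

\begin{proposition}\label{tail}
We have $fD\neq0$, and $f\in\ell_r$ for some $r>0$.
\end{proposition}

\begin{proof}
For $x\in\W_2$ we have $B(x,\cdot)=V_0(x_2,\cdot)-V_0(x_1,\cdot)$. So $B(x,\cdot)D=\delta_{x_2}-\delta_{x_1}$ by \eqref{inverse}. Since $f=\varphi_2B$,
$$
J_f(z)=\sum_{x\in\W_2}\varphi_2(x)1_{(x_1\leq z<x_2)} .
$$
Thus $J_f(z_0)>0$ for some $z_0$, and in particular $fD\neq0$. Choose $0<s<J_f(z_0)$. If $f/G_s$ were nondecreasing, then \eqref{fluxG} would give
$$
J_f(z_0)\leq\frac{f(z_0)}{G_s(z_0)}J_{G_s}(z_0)\leq s\sum_{y>z_0}f(y)\leq s ,
$$
which is false. So $f/G_s$ decreases strictly at some step. It has no dip, by Lemma \ref{dip} and \eqref{ergodic}, and is therefore bounded. Finally, $G_s\in\ell_r$ for $r<s$.
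\end{proof}

\subsection{Multiplicativity}

Fix $r$ as in Proposition \ref{tail}. The next argument is modeled on de Finetti's theorem, which is also used in \cite{OO,As1}. Here the relevant random variables need not be exchangeable or bounded, and we rely on Proposition \ref{branch} instead.

\begin{proposition}\label{mult}
For $0\leq s<r$ and all $N$, we have $\varphi_{N+1}B_s=\hat f(s)\varphi_N$.
\end{proposition}

\begin{proof}
Let $\Phi_n=\Phi_{X^n,X^{n-1}}$, and let $m_n$ be its degree. For $n>N$, $y\in\W_N$ and $s\geq0$, the commutation relation gives
\begin{equation}\label{move}
\E\big[1_{(X^N=y)}\Phi_n(s)\big]=\big(\varphi_nB_sB^{\,n-1-N}\big)(y)\dim(y)=\big(\varphi_{N+1}B_s\big)(y)\dim(y).
\end{equation}
All the sums here have nonnegative terms. Taking $N=0$, we get $\E\Phi_n(s)=\hat f(s)$ for all $n$ and $0\leq s\leq r$. For $s<r$, \eqref{Phi} gives the two bounds
$$
\Phi_n(s)\leq\Big(\frac{2L+s}{\lambda_*}\Big)^{m_n},\qquad
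\Phi_n(s)\leq\kappa^{m_n}\Phi_n(r),\qquad\text{where }\kappa=\frac{2L+s}{2L+r}<1 .
$$
So $\Phi_n(s)$ is bounded on $\{m_n\leq k\}$ uniformly in $n$, and its integral over $\{m_n>k\}$ is at most $\kappa^k\hat f(r)$. Hence the sequence $\Phi_n(s)$ is uniformly integrable.

By the Markov property, the left side of \eqref{move} equals $\E\big[\Lambda^{n-1}_N(X^{n-1},y)\Phi_n(s)\big]$. By \eqref{ergodic} and uniform integrability, this tends to $M_N(y)\hat f(s)$ as $n\to\infty$.
\end{proof}

\subsection{Determinantal form}

\begin{proposition}\label{detform}
We have $\varphi_N=\varphi^f_N$ for all $N$.
\end{proposition}

\begin{proof}
Call an antisymmetric function $\xi$ on $\Z_{\geq0}^N$ \emph{decomposable} if $\xi(y)=\det[g_i(y_j)]$ for some row vectors $g_1,\dots,g_N$. If $\xi\neq0$, the span of the $g_i$ is the span of the \emph{slices} of $\xi$, which are obtained by fixing all variables but one. When $\xi(y^*)\neq0$, decomposability is equivalent to the identities
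$$
\xi(y^*)^{N-1}\xi(y)=\det\big[\xi(y^*_1,\dots,y^*_{i-1},y_j,y^*_{i+1},\dots,y^*_N)\big]_{i,j=1}^N ,
$$
so it is preserved by pointwise limits.

The map $\xi\mapsto\xi B$ contracts one variable with $Q(0)$ and applies $V_0$ in each of the others. It therefore preserves finitely supported decomposable functions. A unit mass on $\W_n$ is decomposable, and hence so is $\Lambda^n_N(x,\cdot)/\dim(\cdot)$. By \eqref{ergodic}, $\varphi_N$ is decomposable. Let $\mathcal F_N$ be the $N$--dimensional span of its slices.

We now use induction, the case $N=1$ being the definition of $f$. Suppose $\varphi_N=\varphi^f_N$, and apply $D-s$ in each of the $N$ variables of the identity in Proposition \ref{mult}. This involves only finite linear combinations of absolutely convergent series. By \eqref{inverse} and column operations, $B_s(x,y)$ is replaced by
$$
\det\big[Q_{x_j}(s),1_{(x_j=y_1)},\dots,1_{(x_j=y_N)}\big]_{j=1}^{N+1}.
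$$
We obtain, for $0\leq s<r$,
$$
\sum_{z\geq0}\varphi_{N+1}(z,y_1,\dots,y_N)Q_z(s)=\hat f(s)\det\big[\big(fD^{i-1}(D-s)\big)(y_j)\big]_{i,j=1}^N .
$$
The slices of the left side lie in $\mathcal F_{N+1}$, since a finite--dimensional space is closed under pointwise limits. The vectors $fD^i$ are linearly independent, because their transforms are $t^i\hat f(t)$. So the right side is nonzero, and $fD^{i-1}(D-s)\in\mathcal F_{N+1}$ for $1\leq i\leq N$.

Using two values of $s$, we see that $\mathcal F_{N+1}$ is spanned by $f,fD,\dots,fD^N$. Hence $\varphi_{N+1}=C\varphi^f_{N+1}$ for a constant $C$. Applying $B$ and using \eqref{c1} gives $C=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{tail} and \ref{detform} and Theorem \ref{flags}, every extreme coherent system equals $M^\psi$ for some $\psi\in\Psi_D$. By Proposition \ref{positive}, each $M^\psi$ with $\psi\in\Psi_D$ is coherent and satisfies \eqref{product}. In particular, different functions give different systems.

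It remains to show that each $M^\psi$ is extreme. By Theorem \ref{choquet} and the above, $M^\psi$ is the average of $M^{\phi}$ over a random $\phi\in\Psi_D$. Compare the coefficients of $t_1^k$ and of $t_1^kt_2^k$ in \eqref{product}, for $N=1$ and $N=2$ respectively. Since the $d_x$ have nonnegative coefficients, Tonelli's theorem gives
$$
\E\big([t^k]\phi\big)=[t^k]\psi,\qquad \E\Big(\big([t^k]\phi\big)^2\Big)=\big([t^k]\psi\big)^2 .
$$
So every Taylor coefficient of $\phi$ has variance zero, and $\phi=\psi$ almost surely. Therefore $M^\psi$ is extreme.
\end{proof}

\end{document}
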